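\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eff}{{\rm eff}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}

\title{Cosmological Backreaction for a Test Field Observer to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An observer who uses a light test field as a clock during inflation measures an expansion rate which is modified by long wavelength fluctuations. This effect has been known in gauge invariant form only at second order. Here we compute it for clock fluctuations of any strength, within the stochastic approach and the slow-roll approximation. For chaotic inflation with many e-folds we obtain the effective expansion rate in closed form. The late time backreaction is negative at every coupling, but it never stops the expansion, and it only gives back e-folds gained earlier. Above a critical coupling, a finite fraction of the expansion is concentrated at the initial reading of the clock. We also prove lower bounds on the effective scale factor which include the inflaton fluctuations to all orders. For these clocks, they exclude both the loss of total expansion suggested by the second order result and a relaxation of a bare cosmological constant.
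\end{abstract}

\section{Introduction}

During inflation quantum fluctuations are continuously stretched beyond the Hubble radius. Since gravity is non-linear, the accumulated modes can change the average expansion of space. At second order they act like a negative cosmological constant \cite{ABM}, and it was proposed that they could relax a large bare one \cite{RHB}. Following the objection of \cite{Unruh}, it became clear that such an effect has a meaning only relative to a physical clock. It is absent when the clock is the inflaton \cite{single,FMVV}, and present when the clock is a second, sub-dominant field \cite{GB}.

Marozzi, Vacca and Brandenberger \cite{MVB} evaluated the effect with the gauge invariant (GI) averages of \cite{GMV}, for a free light clock field $\chi$ in $m^2\Phi^2$ inflation. At second order they found that the effective expansion rate $H_\eff$ is first enhanced and then reduced. For a very light clock the correction is of order one. Extrapolated to that regime, their formula gave an example in which the observed inflation stops after about $89$ e-folds instead of $148.5$. They pointed out that only a non-perturbative method could decide whether this is real.

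A step in this direction was taken in \cite{BGMV}, where it was argued that the backreaction stays negative and grows beyond perturbation theory, in support of the relaxation scenario. That argument is qualitative and has a residual gauge dependence, and its authors left the GI problem open. The later analysis of fluid clocks in \cite{CB} is again of second order. The recent partial resummation in \cite{CM} concerns tensor modes and requires a small correction to $H^2$. To our knowledge, no GI result for a test field clock is available beyond second order.

In this paper we obtain such a result. We write the GI volume of a constant $\chi$ hypersurface as an integral over the one-point distribution of $\chi$. In the model of \cite{MVB}, the strength of the backreaction is set by
\begin{equation}
P=\left(\frac{H^2}{2\pi\dot\chi^{(0)}}\right)^2_{t=t_i},
\label{Pdef}
\end{equation}
where $\chi^{(0)}$ is the background clock field and $t_i$ the initial time. For a large number of e-folds we find $H_\eff$ for every $P$, Eqs.~(\ref{main}) and (\ref{param}). The term linear in $P$ is the leading contribution of \cite{MVB}. We also derive lower bounds on the total expansion, Eqs.~(\ref{boundL}) and (\ref{boundI}), which hold for a wide class of inflaton potentials and involve no limit. In the example above they give at least $148.2$ e-folds.

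We use several known ideas. The stochastic approach is due to Starobinsky \cite{Star}, and its application to spectator fields was developed in \cite{FMSVV,Hardwick}. First passage times as a measure of expansion are the basis of the stochastic $\delta N$ formalism \cite{dN}, and they were approximated through one-point distributions in \cite{RW}. Saddle points of volume weighted histories of the inflaton were studied in \cite{Gratton}. The closest calculation is that of the reheating volume for an inflaton with constant drift and noise \cite{CDNSZ}, recently related to Liouville gravity in \cite{CIM}. Our solution reduces to its growth exponent at the initial time and shares its critical coupling. The later evolution, including the negative backreaction, depends on the time variation of drift and noise and is not contained in that result.

In Section 2 we put the observable in a non-perturbative form. In Section 3 we define the model, prove the bounds, and compute the expansion rate and equation of state. Section 4 compares the results with earlier work and treats an example. We conclude in Section 5.

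\section{Gauge invariant observables beyond perturbation theory}

Following \cite{GMV,FMVV}, the observers on the hypersurface $\chi=\chi_0$ are assigned the scale factor and expansion rate
\begin{equation}
a_\eff(\chi_0)=\big\langle\sqrt{|\bar\gamma|}\,\big\rangle^{1/3},\qquad
H_\eff=\dot\chi^{(0)}\,\frac{\partial\ln a_\eff}{\partial\chi_0},
\label{defs}
\end{equation}
where $\bar\gamma$ is the determinant of the induced metric. We take the fields to be homogeneous on the initial slice, with $\chi=\chi_i>\chi_0>0$ and $a=1$. Let $N_0$ be the number of e-folds at which the background clock reads $\chi_0$, and let $N_\eff=\ln a_\eff$. Then $H_\eff/H=dN_\eff/dN_0$, where $H$ always denotes the background Hubble rate.

As in \cite{MVB,BGMV}, we work in the long wavelength limit and neglect tensor modes. For any amplitude of the fluctuations the spatial metric is then $e^{2N(t,\vec x)}\delta_{ij}$ \cite{SB}. Here $N=\frac13\int\Theta\,ds$ is the integral of the expansion scalar over proper time along a comoving worldline. If $\chi$ decreases monotonically along the worldline, the volume element where it reaches $\chi_0$ is
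\begin{equation}
\sqrt{|\bar\gamma|}=e^{3N}\big|_{\chi=\chi_0}
=1+3\int_0^\infty dN\,e^{3N}\,\theta\big(\chi(N)-\chi_0\big).
\label{gauss}
\end{equation}
This is Gauss's theorem: the gain in volume is the integral of $\Theta$ over the space-time region $\chi>\chi_0$. Both the integrand and the region are defined by scalars, so the expression is GI. It requires no split into background and fluctuations.

Let $T$ be the value of $N$ at which inflation ends on a given worldline. We count only the expansion up to $T$, a convention which can only lower $a_\eff$. Averaging (\ref{gauss}) and differentiating, we obtain
\begin{align}
a_\eff^3&=1+3\int_0^\infty dN\,e^{3N}\Pr\big[\chi(N)>\chi_0,\ N<T\big],
\label{vol}\\
\frac{H_\eff}{H}&=\frac{|\chi^{(0)\prime}(N_0)|}{a_\eff^3}\int_0^\infty dN\,e^{3N}p(\chi_0,N).
\label{rate}
\end{align}
Here $\chi^{(0)\prime}=d\chi^{(0)}/dN$, and $p$ is the probability density of $\chi(N)$ restricted to $N<T$. Eq.~(\ref{rate}) already shows that $H_\eff>0$ whenever $a_\eff$ is finite.

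A noisy clock can cross the value $\chi_0$ many times, and then (\ref{defs}) has to be extended. We adopt (\ref{vol}) as the definition. It is the oriented volume of the hypersurface, in which upward crossings count negatively, and it agrees with (\ref{defs}) whenever the clock is monotonic. One could instead use the first or the last crossing. We shall show that these choices give the same $N_\eff$ at leading order.

\section{Non-perturbative backreaction in a 2-field model}

We consider a slowly rolling inflaton $\Phi$ with potential $V(\Phi)$ and a free light field $\chi$ of mass $m_\chi$. Both are minimally coupled, and the energy density of $\chi$ is neglected. The local Hubble rate is $\cH=(V/3M_{pl}^2)^{1/2}$.

\subsection{Stochastic dynamics of the observers}

The long wavelength fields obey the Langevin equations \cite{Star,FMSVV}
\begin{equation}
d\Phi=-\frac{V_{,\Phi}}{3\cH^2}\,dN+\frac{\cH}{2\pi}\,dB_1,\qquad
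d\chi=-\frac{m_\chi^2\,\chi}{3\cH^2}\,dN+\frac{\cH}{2\pi}\,dB_2,
\label{langevin}
\end{equation}
where $B_1$ and $B_2$ are independent standard Brownian motions and we use the It\^o convention. The correlators employed in \cite{MVB} come from expanding such equations to second order. We shall not expand them. To keep the inflaton out of the region of eternal inflation, we place a reflecting wall at some value above its initial value $\Phi_i$, as in \cite{wall}. Our results do not depend on the position of the wall. The facts from stochastic calculus used below can be found in \cite{RY}.

For a given history of the inflaton the equation for $\chi$ is linear. Define
\begin{equation}
u(N)=\int_0^N\frac{dN'}{3\cH^2},\qquad f=e^{-m_\chi^2u},\qquad
\vartheta(N)=\int_0^N\frac{\cH^2\,dN'}{4\pi^2f^2}.
\end{equation}
The solution is $\chi=f\,[\chi_i+B(\vartheta)]$, with $B$ a standard Brownian motion. Thus $\chi(N)$ is conditionally Gaussian, with mean $\chi_if$ and variance $\Sigma=f^2\vartheta$. With
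\begin{equation}
G(\xi)=\int_\xi^\infty\frac{dy}{\sqrt{2\pi}}\,e^{-y^2/2},\qquad
b=\frac{\chi_0}{f}-\chi_i,\qquad \xi=\frac{b}{\sqrt\vartheta},
\end{equation}
Eq.~(\ref{vol}) becomes
\begin{equation}
a_\eff^3=1+3\left\langle\int_0^T dN\,e^{3N}\,G\big(\xi(N)\big)\right\rangle_\Phi ,
\label{exact}
\end{equation}
where the remaining average is over inflaton histories. The integral in (\ref{rate}) is the same average with $G$ replaced by $e^{-\xi^2/2}/\sqrt{2\pi\Sigma}$. We shall write $\xi_+=\max(\xi,0)$, and use the standard inequalities
\begin{equation}
\frac{e^{-\xi^2/2}}{\sqrt{2\pi}\,(1+\xi)}\le G(\xi)\le\frac12e^{-\xi^2/2}\qquad(\xi\ge0).
\label{mills}
\end{equation}

\subsection{Bounds}

Let $u_0$ be the background value of $u$ at $N_0$. As long as $u(N)\le u_0$ we have $\xi\le0$, and hence $G\ge1/2$. Suppose that all inflaton histories in a set $E$ satisfy $T\ge N_1$ and $u(N_1)\le u_0$. Then (\ref{exact}) gives
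\begin{equation}
a_\eff^3\ge1+\tfrac12\Pr(E)\,(e^{3N_1}-1)\ge\tfrac12\Pr(E)\,e^{3N_1}.
\label{basic}
\end{equation}
The strength of the clock noise has dropped out. Eq.~(\ref{basic}) and the next two bounds also hold for a clock with a linear potential, which is again conditionally Gaussian with a mean decreasing in $u$.

\medskip
{\it Bare cosmological constant.}
Let $V\ge3M_{pl}^2H_\Lambda^2$, with $V$ otherwise arbitrary. Every history has $u(N)\le N/(3H_\Lambda^2)$. Provided that the accelerated phase lasts at least $N_1=3H_\Lambda^2u_0$ e-folds, we can take $\Pr(E)=1$ in (\ref{basic}) and find
\begin{equation}
N_\eff(t)\ \ge\ \int_{t_i}^t\frac{H_\Lambda^2}{H}\,dt'-\frac13\ln2 .
\label{boundL}
\end{equation}
The integral is the number of e-folds that a noiseless clock would need to reach $\chi_0$ in pure de Sitter space. In particular, if the phase never ends, $a_\eff$ is finite and $H\to H_\Lambda$, then the long time average of $H_\eff$ is at least $H_\Lambda$.

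\medskip
{\it Slow-roll inflation with a fluctuating inflaton.}
Now let inflation end when $\Phi$ first reaches $\Phi_f<\Phi_i$, which in the background takes $N_f\ge N_0$ e-folds. We assume that $V_{,\Phi}>0$ between $\Phi_f$ and the wall, and that $\ln V$ is concave on $[\Phi_f,\Phi_i]$. This includes all monomial potentials and the Starobinsky potential. Define
\begin{equation}
n(\Phi)=\int_{\Phi_f}^\Phi\frac{V\,d\Phi}{M_{pl}^2V_{,\Phi}},\qquad
{\cal P}_\zeta=\left(\frac{\cH\,n_{,\Phi}}{2\pi}\right)^2,\qquad
Q=\max_{[\Phi_f,\Phi_i]}{\cal P}_\zeta .
\end{equation}
Here ${\cal P}_\zeta$ is the usual curvature power spectrum, and the concavity of $\ln V$ means that $n_{,\Phi\Phi}\ge0$.

The inflaton is ahead of its background by $\Delta=N_f-N-n(\Phi)$ e-folds, with $\Delta(0)=0$. When $\Delta>0$ we have $\Phi<\Phi_i$, so the wall does not act, and It\^o's formula gives
\begin{equation}
d\Delta=-\frac{\cH^2}{8\pi^2}\,n_{,\Phi\Phi}\,dN-\sqrt{{\cal P}_\zeta}\,dB_1 .
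\end{equation}
Since $d(\Delta_+^2)=2\Delta_+d\Delta+\theta(\Delta){\cal P}_\zeta\,dN$, the drift of $\Delta_+^2$ is at most $Q$. Fix $\delta>0$, and let $E$ be the set of histories with $\Delta<\delta$ up to $\min(T,N_0)$. Stopping the process at that time, or when $\Delta$ first equals $\delta$, we obtain
\[
\delta^2\,[1-\Pr(E)]\le QN_0 .
\]

We may assume $\delta<N_0$, since otherwise the bound below follows from $a_\eff\ge1$. On $E$ inflation cannot end before $N_1=N_0-\delta$, because that would give $\Delta(T)=N_f-T\ge\delta$. Moreover $n(\Phi(N))>N_f-N-\delta$, so that $\cH(N)\ge H(N+\delta)$ for $N\le N_1$. Hence $u(N_1)\le u_0$, and (\ref{basic}) yields
\begin{equation}
N_\eff\ \ge\ N_0-\delta-\frac13\ln\frac{2}{1-QN_0/\delta^2}
\qquad\text{for all }\delta>\sqrt{QN_0}.
\label{boundI}
\end{equation}
For example, $N_\eff\ge N_0-\sqrt{2QN_0}-\frac13\ln4$. This holds for every $m_\chi$ and $\chi_i$, and to all orders in the fluctuations of both fields.

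\medskip
{\it Two-sided bound on a classical background.}
For the rest of this subsection we switch off the inflaton noise, so that $\cH=H$ and $T=N_f$. We assume $m_\chi^2\le12|\dot H|$, which is the condition for $db/d\vartheta\propto f/H^4$ to be non-decreasing. Then $b$ is convex in $\vartheta$, with $b(0)=-d$ and $d=\chi_i-\chi_0>0$. It follows that $b/\vartheta$ increases with $N$, and so does $\xi$ for $N\ge N_0$. Let
\begin{equation}
\cN=\max_{0<N\le N_f}\left[N-\tfrac16\,\xi_+^2(N)\right],
\label{var}
\end{equation}
and denote by a hat the values at a maximum. Clearly $\cN\ge N_0$, $\hat N\ge N_0$ and $0\le\hat\xi\le\sqrt{6N_f}$.

Keeping only $N\le\hat N$ in (\ref{exact}) gives $a_\eff^3\ge G(\hat\xi)\,e^{3\hat N}$. For an upper bound we use $G\le1$ when $N\le N_0$, and (\ref{mills}) when $N>N_0$. The result is
\begin{equation}
-\frac13\ln\!\left[\sqrt{2\pi}\,\big(1+\sqrt{6N_f}\,\big)\right]
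\ \le\ N_\eff-\cN\ \le\ \frac13\ln\!\left(1+\frac32N_f\right).
\label{two}
\end{equation}
The error does not depend on the parameters of the clock. For $N_f=148.5$ it is less than two e-folds.

\medskip
{\it Independence of the crossing prescription.}
Let $T_1$ be the first time at which $\chi\le\chi_0$ and $T_2$ the last time at which $\chi\ge\chi_0$, both capped at $N_f$. From (\ref{vol}),
\[
\langle e^{3T_1}\rangle\le a_\eff^3\le\langle e^{3T_2}\rangle .
\]
If $T_2>N>N_0$, then $B(\vartheta')/\vartheta'\ge b/\vartheta$ for some $\vartheta'\ge\vartheta$, because $b/\vartheta$ is increasing. By time inversion and the reflection principle this event has probability $2G(\xi)$. For $N\le N_0$ we have $2G\ge1$. Therefore $\Pr(T_2>N)\le2G(\xi)$ for all $N$, and $\langle e^{3T_2}\rangle\le2a_\eff^3$.

On the other side, $T_1\ge\hat N$ if $B$ stays above the chord of the convex function $b$ on $[0,\hat\vartheta]$. Given $B(\hat\vartheta)=\hat b+y\,\hat\vartheta^{1/2}$ with $y>0$, the Brownian bridge does so with probability $1-\exp(-2yd/\hat\vartheta^{1/2})$. Keeping $y\ge1/(1+\hat\xi)$ and using (\ref{mills}), we find
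\begin{equation}
\langle e^{3T_1}\rangle\ge\frac{e^{3\cN-1}}{\sqrt{2\pi}\,(2+\hat\xi)}
\left[1-\exp\left(-\frac{2d}{(1+\hat\xi)\,\hat\vartheta^{1/2}}\right)\right].
\label{first}
\end{equation}
In the limit studied next, $d/\hat\vartheta^{1/2}$ and $\hat\xi$ both scale as $\sqrt{N_f}$, so the bracket tends to a positive constant. All three prescriptions then give $N_\eff=\cN+O(\ln N_f)$, while $\cN$ is of order $N_f$.

\subsection{The expansion rate to all orders}

We now take $V=m^2\Phi^2/2$, with inflation ending at $\cH=m$. As in \cite{MVB} we set $\alpha=m_\chi^2/m^2$ and consider $0<\alpha<2$. We also write $\beta=\alpha/2$. The parameters are
\begin{equation}
N_*=\frac{3H_i^2}{2m^2}=N_f+\frac32,\qquad
P=\frac{9H_i^6}{4\pi^2\alpha^2m^4\chi_i^2},\qquad
Q=\frac{3H_i^4}{8\pi^2m^2M_{pl}^2}.
\end{equation}
The ratio $Q/P$ equals the initial value of $\alpha\rho_\chi/\rho_\Phi$. At fixed $P$, the test field limit is therefore the limit $Q\to0$. We first switch off the inflaton noise, and restore it at the end of this subsection.

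Two time variables are needed:
\begin{equation}
x=1-\frac{N}{N_*},\qquad z=1-\frac{N_0}{N_*}=\left(\frac{\chi_0}{\chi_i}\right)^{1/\beta}.
\end{equation}
Thus $x$ is the local value of $H^2/H_i^2$, while $z$ is the value inferred from the clock. We have $f=x^\beta$ and
\begin{equation}
\Sigma=\frac{\beta^2P\chi_i^2}{N_*}\,x^\alpha\tau,\qquad
\xi=g\sqrt{\frac{N_*}{P\tau}},\qquad
\tau=\frac{1-x^{2-\alpha}}{2-\alpha},\qquad
g=\frac{(z/x)^\beta-1}{\beta}.
\end{equation}
The function maximized in (\ref{var}) is $N_*F$, where
\begin{equation}
F(x,z)=1-x-\frac{g_+^2}{6P\tau}.
\end{equation}

\medskip
{\it Uniqueness of the maximum.}
Fix $0<z<1$. For $x\ge z$ we have $F=1-x$. Also $F_{,x}=-1$ at $x=z$, and $F\to-\infty$ as $x\to0$. So the maximum $F_*(z)$ is attained in $0<x<z$, where $g>0$, and $F_*>1-z$. For derivatives with respect to any variable,
\begin{equation}
\left(\frac{g^2}{\tau}\right)''=\frac2\tau\left(g'-\frac{g\tau'}{\tau}\right)^2+\frac{2gg''}{\tau}-\frac{g^2\tau''}{\tau^2}.
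\end{equation}
For $\alpha\le1$ we use the variable $x$, in which $g''>0$ and $\tau''\le0$. For $\alpha>1$ we use $\tau$ itself. Then $g'=z^\beta x^{\beta-2}$, so $g''>0$, and $x''=(\alpha-1)x^{2\alpha-3}>0$. In both cases $F''<0$ throughout $0<x<z$. The maximum is therefore unique and non-degenerate. We call its position $x(z)$.

\medskip
{\it Position of the maximum.}
With $v=g/\tau$ and $\kappa=1-2\tau=x^{2-\alpha}-\alpha\tau$, one has
\begin{equation}
F_{,x}=-1+\frac{2v-\kappa v^2}{6Px}.
\label{stat}
\end{equation}
Since $g$ is convex in $\tau$ and negative at $\tau=0$, we have $v<dg/d\tau=(1+\beta\tau v)/x^{2-\alpha}$. This implies $R\equiv1-\kappa v>0$, which selects one root of the quadratic equation $F_{,x}=0$:
\begin{equation}
R=\sqrt{1-6Px\,(1-2\tau)},\qquad v=\frac{6Px}{1+R}.
\label{R}
\end{equation}
Furthermore $F_{,xz}=R\,v_{,z}/(3Px)>0$, so $x(z)$ is smooth and increasing. At the maximum,
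\begin{equation}
h(z)\equiv-\frac{dF_*}{dz}=-F_{,z}=\frac{v}{3Pz}\left(\frac zx\right)^\beta .
\label{hdef}
\end{equation}

\medskip
{\it The result.}
We let $N_*\to\infty$ at fixed $P$, $\alpha$ and $z$. By (\ref{mills}) the integrand of (\ref{exact}) is at most $e^{3N_*F}$, so only a neighbourhood of $x(z)$ matters. There $\xi\to\infty$, and $G=e^{-\xi^2/2}(1-\xi^{-2}+\dots)/(\sqrt{2\pi}\,\xi)$. Laplace's method for a unique non-degenerate interior maximum \cite{Olver} gives a complete expansion in $1/N_*$, starting with
\begin{equation}
a_\eff^3=\frac1g\sqrt{\frac{3P\tau}{|F_{,xx}|}}\;e^{3N_*F_*(z)}\left[1+O(N_*^{-1})\right].
\label{laplace}
\end{equation}
It is uniform on compact subsets of $0<z<1$. The $z$ derivatives of (\ref{exact}) are integrals of the same type with the same maximum, so the expansion may be differentiated. Using $dN_0=-N_*dz$, we arrive at our main result:
\begin{equation}
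\boxed{\ \frac{H_\eff}{H}=h(z)+O(N_*^{-1}),\qquad
h=\frac{2}{1+R}\left(\frac xz\right)^{1-\alpha/2}\ }
\label{main}
\end{equation}
Here $R$ is given by (\ref{R}), and the relation $(z/x)^\beta=1+\beta\tau v$ gives the clock reading explicitly in terms of $x$:
\begin{equation}
z=x\left[1+\frac{3\alpha Px\,\tau}{1+R}\right]^{2/\alpha},\qquad
F_*=1-x-\frac{6Px^2\tau}{(1+R)^2}.
\label{param}
\end{equation}
The parameter $x$ runs from $0$ to the first value at which $z=1$. No expansion in $P$ has been made. For a very light clock, $\alpha\to0$ at fixed $P$, these formulae reduce to
\begin{equation}
h=\frac{2\,x/z}{1+\sqrt{1-6Px^3}},\qquad
\ln\frac zx=\frac{3Px\,(1-x^2)}{1+\sqrt{1-6Px^3}}.
\label{light}
\end{equation}

\medskip
{\it Inflaton fluctuations.}
The volume weight can amplify rare histories, so the smallness of $Q$ does not by itself justify dropping the inflaton noise. We now show that in the full system (\ref{langevin})
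\begin{equation}
\frac{N_\eff}{N_*}\to F_*(z),\qquad \frac{H_\eff}{H}\to h(z),
\label{full}
\end{equation}
when $N_*\to\infty$ and $Q\to0$ at any relative rate. We hold fixed $P$, $\alpha$, $z$ and the position of the wall, $\cH^2=KH_i^2$ with $K>1$.

Both integrands in (\ref{vol}) and (\ref{rate}) are bounded by $e^{3N-\xi_+^2/2}$ times a prefactor. In (\ref{rate}) the prefactor is $|\chi^{(0)\prime}|/\sqrt\Sigma$. Before the end of inflation $\cH\ge m$, which gives $\Sigma\ge e^{-4/3}(m/2\pi)^2\min(N,1)$. Also $|\chi^{(0)\prime}|/m=O(\sqrt{N_*})$. The prefactor is thus integrable at $N=0$ and grows only as a power of $N_*$, so it suffices to compare exponents.

Let $s=N/N_*$ and $X=\cH^2/H_i^2$. It\^o's formula gives $X=1-s+D-L$. Here $L\ge0$ is the push from the wall, and
\begin{equation}
dD=\frac{QX}{4N_*}\,ds+\sqrt{\frac{Q}{N_*}}\,X\,d\tilde B,
\end{equation}
with $\tilde B$ a standard Brownian motion in $s$. We stop $D$ at the end of inflation. A continuous martingale which starts at zero and has quadratic variation at most $q$ reaches $\pm\rho$ with probability at most $2e^{-\rho^2/2q}$. Since $X\le K$, it follows that
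\begin{equation}
\Pr\Big[\sup_{s'\le s}|D|\ge r\Big]\le2\exp\left(-\frac{N_*r^2}{8K^2Qs}\right)
\qquad\text{for }r\ge\frac{KQs}{2N_*}.
\label{mart}
\end{equation}

We apply this twice. A history still inflating at $s\ge2$ has $D\ge s/2$. For small $Q$ its probability is below $2e^{-4N_*s}$, which overcomes the weight $e^{3N_*s}$. For $s\le2$ we choose $r=10K\sqrt Q$. The histories on which $|D|$ reaches $r$ then have probability below $2e^{-6N_*}$. Both contributions are negligible compared with $e^{3N_*F_*}$, since $F_*>0$.

The remaining histories do not touch the wall once $r<K-1$, and they satisfy $|X-(1-s)|<r\to0$. Fix a small $x_*<x(z)$ and divide the range of $s$ into three parts.
\begin{itemize}
\item For $s<1-z$, the exponent $s-\xi_+^2/(6N_*)$ is below $1-z<F_*$.
\item For $1-z\le s\le1-x_*$, inflation has not ended, and $f$ and $N_*\Sigma/\chi_i^2$ converge uniformly to their values on the classical background. The exponent converges uniformly to $F(1-s,z)$.
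\item For $s>1-x_*$, we use that $f$ decreases and that $d\Sigma\le\cH^2dN/4\pi^2$. These give $f\le x_*^\beta+o(1)$ and $N_*\Sigma/(\beta^2P\chi_i^2)\le x_*^\alpha/(2-\alpha)+x_*^2+o(1)$. For small enough $x_*$ we thus have $\xi_+^2>12N_*$, and the exponent is negative.
\end{itemize}
Both integrals therefore concentrate at $s=1-x(z)$, and (\ref{mills}) gives the first limit in (\ref{full}). Near that point $\xi\to\infty$, so the ratio of the integrands is asymptotic to $|\chi^{(0)\prime}|\,\xi/(3\sqrt\Sigma)$. This tends uniformly to the last expression in (\ref{hdef}), which proves the second limit.

\subsection{Sign and size of the backreaction}

{\it Sign.}
Eq.~(\ref{main}) can be written as
\begin{equation}
h=\frac{(1+\beta\tau v)^{1-1/\beta}}{1+(\tau-\frac12)v}.
\label{hv}
\end{equation}
Hence $h<1$ if and only if
\begin{equation}
\Psi\equiv\tau-\frac12+\frac{1-(1+\beta\tau v)^{1-1/\beta}}{v}>0 .
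\end{equation}
The function $\Psi$ increases with $\tau$. It decreases with $v$, since the numerator of the last term is concave in $v$ and vanishes at $v=0$. Differentiating $2v-\kappa v^2=6Px$ gives $R\,dv/dx=3P+x^{1-\alpha}v^2>0$. As time passes $x$ decreases, so $\tau$ grows, $v$ falls, and $\Psi$ strictly increases. For $z\to0$ it tends to $1/(2-\alpha)>0$. Thus, for every $P$, the backreaction changes sign at most once and is negative at late times.

\medskip
{\it Maximal suppression.}
Applying $\ln(1+y)\le y$ to (\ref{hv}), and using $\tau\le1/(2-\alpha)$, we get $-\ln h\le v/(2-\alpha)$. From (\ref{hdef}), $v\le3Pzh$. Therefore $h\ge e^{-ch}$ with $c=3Pz/(2-\alpha)$, and so
\begin{equation}
h\ \ge\ \frac{W(c)}{c}\ \ge\ \frac1{1+c},
\label{lambert}
\end{equation}
where $W$ is the Lambert function, $We^W=c$.

The first inequality is saturated by a very light clock at strong coupling. Indeed, let $P\to\infty$ at fixed $c$ in (\ref{light}). Then $x\to0$, $Px^3\to0$, and the equation for $y=x/z$ tends to $-\ln y=cy$. By the implicit function theorem, $h\to W(c)/c$ together with its derivatives in $c$.

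\medskip
{\it Critical coupling and sum rule.}
Let $J$ be the limit of $F_*(z)$ for $z\to1$. The function $F(x,1)$ is strictly concave in the variable used above, and for every $\alpha$
\begin{equation}
F(1-s,1)=\left(1-\frac1{6P}\right)s-\frac{s^2}{4P}+O(s^3).
\end{equation}
For $P\le1/6$ it is therefore negative for all $x<1$. Since $F_*>0$, this forces $x(z)\to1$, and so
\begin{equation}
J=0,\qquad \lim_{z\to1}h=\frac{2}{1+\sqrt{1-6P}}\qquad(P\le1/6).
\label{initial}
\end{equation}
For $P>1/6$ it has a positive maximum. As $F(x,z)\ge F(x,1)$ and $F\le1-x$, the point $x(z)$ stays away from $1$, and
\begin{equation}
J=\max_xF(x,1)>0\qquad(P>1/6).
\end{equation}
Just above the threshold $J\simeq(6P-1)^2/6$.

Thus for $P>1/6$ the observer registers $N_*J$ e-folds before the clock has moved appreciably. The volume is dominated by regions where the noise has held the clock back. This jump vanishes at every order of perturbation theory in $P$.

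Finally, $1-z<F_*<1$ implies $F_*\to1$ for $z\to0$. Integrating (\ref{hdef}) we obtain
\begin{equation}
J+\int_0^1dz\,\big[h(z)-1\big]=0 .
\label{sum}
\end{equation}
At leading order in $N_*$, the late deficit of expansion exactly cancels the early excess.

\subsection{Backreaction on the effective equation of state}

With the effective density and pressure defined from $a_\eff$ as in \cite{MVB}, one has $w_\eff=-1-2\dot H_\eff/(3H_\eff^2)$. On the classical inflaton background we may differentiate (\ref{laplace}) twice. Using $H=H_i\sqrt z$ and $\dot z=-H/N_*$, we find
\begin{equation}
w_\eff=-1+\frac{1}{3N_*z\,h}\left(1+2\,\frac{d\ln h}{d\ln z}\right)+O(N_*^{-2}).
\end{equation}
Since $h$ is smooth and obeys (\ref{lambert}), $1+w_\eff=O(1/N_*)$ at any fixed $P$ and $z$. The observed expansion remains accelerated even when the correction to $H_\eff$ is of order one. In the strong coupling limit considered above, the bracket becomes $(1-W)/(1+W)$. The observer then measures $w_\eff<-1$ while $c>e$, and $w_\eff>-1$ afterwards.

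\section{Discussion and an example}

Let us first compare with perturbation theory. At lowest order $x=z$ and $v=3Pz$, so (\ref{hv}) gives
\begin{equation}
h^2=1+\frac{3Pz}{2-\alpha}\left[(4-\alpha)z^{2-\alpha}-2\right]+O(P^2).
\label{oneloop}
\end{equation}
This is precisely the contribution of the clock noise to the term $\frac6H\langle\bar\psi\dot{\bar\psi}\rangle$ of \cite{MVB}, obtained there from a second order gauge transformation. The other terms of \cite{MVB} are proportional to $Q$ and vanish in the limit (\ref{full}). Higher orders follow by expanding (\ref{main}) and (\ref{param}). For instance, for $\alpha\to0$,
\begin{equation}
h=1+\frac{3P}{2}\,(2z^3-z)+\frac{9P^2}{8}\,(21z^6-20z^4+3z^2)+O(P^3).
\end{equation}
The correction in (\ref{oneloop}) starts at $3P$. The one per cent criterion used in \cite{MVB} thus restricts that analysis to $P\lesssim3\times10^{-3}$, whereas (\ref{main}) holds for any fixed $P$.

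A second check is provided by (\ref{initial}). It coincides with the growth exponent of the mean reheating volume found in \cite{CDNSZ}, whose parameter $\Omega$ corresponds to $1/(6P)$. For constant drift and noise the mean volume diverges when $P>1/6$. Here the decrease of $H$ turns the divergence into the finite jump $J$.

Consider now the strongly coupled example of \cite{MVB}, with $H_i=10m$, $\alpha=0.0085$, $\chi_i=0.5M_{pl}$ and $M_{pl}=10^5m$. It has
\[
N_f=148.5,\qquad P\simeq1.26,\qquad Q\simeq3.8\times10^{-8}.
\]
The truncated expression (\ref{oneloop}) vanishes at $z\simeq0.46$, which is why inflation appeared to stop after about $89$ e-folds. This zero is an artefact of the truncation. The exact rate (\ref{rate}) is positive, and (\ref{lambert}) gives $h>0.5$ at that point. Moreover, (\ref{boundI}) with $\delta=0.02$ gives
\begin{equation}
N_\eff\ge148.2\qquad\text{at }N_0=N_f,
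\end{equation}
with the inflaton noise included and no large $N_*$ approximation.

The backreaction does redistribute these e-folds. For the same parameters $F(x,1)$ has its maximum $J\simeq0.34$ near $x=0.44$. By (\ref{two}), on the classical inflaton background $51\pm2$ e-folds belong to the initial jump, and about $97$ to the subsequent smooth evolution. The smooth phase is thus shorter than in the background, because the remaining e-folds have already taken place at its beginning.

It is also useful to distinguish $H_\eff$ from the volume average of the local rate $\Theta/3$, which is the quantity studied for fluids in \cite{CB}. On the classical background, weighting each crossing by $H(N)$ replaces $3e^{3N}$ in (\ref{vol}) by $d(He^{3N})/dN$, and the constant term by $H_i$. The same maximum dominates, so that
\begin{equation}
\frac{\langle\Theta\rangle_{\chi_0}}{3H}\to\sqrt{\frac{x(z)}{z}}<1 .
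\end{equation}
In our model this average is therefore reduced at all couplings and for all $0<z<1$. The reason is that most of the volume at a given clock reading lies where the inflaton has rolled further. A negative sign of this kind, or of the kind argued for in \cite{BGMV}, does not imply that vacuum energy is screened. For our clocks such screening is excluded by (\ref{boundL}).

\section{Conclusions}

We have computed the GI expansion rate seen by a test field observer in chaotic inflation to all orders in the fluctuations of the clock. The negative late time backreaction found at second order in \cite{MVB} persists at every coupling. It is limited by (\ref{lambert}), and by the sum rule (\ref{sum}) it only compensates an earlier excess. For $P>1/6$ that excess includes a jump which perturbation theory cannot detect. For inflaton potentials with concave logarithm, the total expansion never falls behind the background by more than $\sqrt{2QN_0}+\frac13\ln4$ e-folds. In the presence of a bare cosmological constant, it never falls behind that of de Sitter space by more than $\frac13\ln2$.

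These statements hold within the slow-roll stochastic equations (\ref{langevin}), at leading order in gradients and without tensor modes. The bounds of Section 3.2 involve no further approximation, while the closed form (\ref{main}) is the leading term for a large number of e-folds. For a clock which is not monotonic, the observable is the oriented volume (\ref{vol}). Like the original observable it is an ensemble average, and at strong coupling it is dominated by rare regions. We have not treated self-interacting clocks, for which (\ref{vol}) and (\ref{rate}) remain valid but the distribution is no longer Gaussian. Nor do our results address the backreaction of gravitons.

\end{document}
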